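# Least action at fixed spatial volume without spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** At fixed spatial volume, the Euclidean action of a static solution of Einstein gravity is minus one quarter of its total horizon area. The flat ball of Jacobson and Visser has been found numerically to minimize this action within a spherical two-horizon family. We prove that in four and five spacetime dimensions it is the unique minimizer among all static solutions with a compact connected slice. No symmetry of the slice is assumed, and the number, topology and temperatures of the horizons are arbitrary. The bound strengthens when the temperatures differ. It follows from an exact formula for the focusing of geodesics that run from horizon to horizon. In six or more dimensions the same formula gives a universal, but weaker, lower bound on the action of static saddles. We also prove in every dimension $D\ge4$ that the action of the spherical family increases strictly with the mass.

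## I. Introduction

The Euclidean path integral assigns an entropy to a horizon through the action of a classical solution [1]. Since the semiclassical partition function is a sum of terms $e^{-I_E}$, this assignment presupposes that no competing solution has a smaller action. With a positive cosmological constant, Bishop's volume comparison theorem ensures that the round sphere has the least action among smooth compact solutions.

Jacobson and Visser studied the partition function with the spatial volume $V$ held fixed and no cosmological constant [2]. Their saddle has a flat ball as its spatial slice and action $-S_V$, where $S_V$ is one quarter of the area of the ball's surface. Higher-curvature versions were treated in Refs. [3,4]. Wu, Cheng and Wei then added a mass parameter $m$ and obtained the extended volume-constrained Euclidean geometries (EVCEGs) [5]. These have two horizons, whose temperatures agree at a critical mass $m^*$. For smaller masses they are interpreted as constrained instantons, as is done for Schwarzschild–de Sitter space [6,7]. The curves computed in Ref. [5] show the action rising from $-S_V$ as $m$ goes from $0$ to $m^*$.

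This evidence for the dominance of the ball is confined to spherical symmetry, and the restriction matters. In de Sitter space there are static solutions with several black holes [8–10]. Moreover, dividing a given volume among several disjoint balls increases the total area. A connected solution resembling several balls joined by throats would therefore have a lower action than one ball.

Some relevant results are known in geometry. The slices of static fixed-volume solutions are the scalar-flat critical metrics of the volume functional introduced by Miao and Tam, whose examples include the slices of the EVCEGs [11]. For a single horizon, Corvino, Eichmair and Miao bounded the area in terms of $V$ and the total scalar curvature of the horizon (Proposition 2.5 of Ref. [12]). In $D=4$ the Gauss–Bonnet theorem turns this into $I_E\ge-S_V$. In higher dimensions the total scalar curvature is not topological, and a sharp comparison with the ball was obtained by assuming a single Einstein horizon [13]. Baltazar, Batista and Ribeiro allowed several horizons [14], but their estimate weakens as the number of horizons grows. Recent spectral estimates also assume a single horizon [15].

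In this work we consider all static solutions with a compact connected slice, and establish three results.

1. For $D=4$ and $D=5$,
$$
I_E\ge -S_V , \tag{1}
$$
with equality only for the flat ball. Equations (20) and (22) give stronger forms that depend on the horizon temperatures.
2. For $D\ge6$, every static solution whose horizons share one temperature obeys $I_E\ge-C_dS_V$, with the explicit constant in Eq. (25). Since $C_d>1$, this falls short of Eq. (1).
3. For all $D\ge4$, the action of the EVCEGs at fixed $V$ increases strictly with $m$.

To our knowledge, Eq. (1) is new in $D=5$ even for one horizon, and new in $D=4$ for more than one. Our main tool is the focusing formula (15). Its first step is the standard integration of the Raychaudhuri equation for the van Vleck determinant [16]. Combining a Jacobian estimate between boundary points with Santaló's formula is an idea from Croke's proof of a four-dimensional isoperimetric inequality [17].

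Section II sets up the field equations and the action. Section III derives the focusing formula, and Sec. IV turns it into bounds on the action. Section V treats the EVCEGs, and Sec. VI discusses the scope of the results. The Appendix includes a perfect fluid.

**Notation:** We set $G=c=\hbar=1$ and $D=d+2$ with $d\ge2$. The unit $d$-sphere has area $\Omega_d$, and
$$
V=\frac{\Omega_dR_V^{d+1}}{d+1},\qquad \mathcal A_V=\Omega_dR_V^d,\qquad S_V=\frac{\mathcal A_V}{4}.
$$
The symbols $\nabla$, $\Delta$, $R_{ij}$ and $R$ refer to the spatial slice. Spacetime curvature is written $\mathcal R_{ab}$.

## II. Static solutions at fixed volume

### A. Field equations

With a multiplier $\lambda$ fixing the volume of each slice, the action and field equations are [2,5]
$$
I_E=-\frac1{16\pi}\int\!\sqrt g\,\mathcal R-\int\! d\tau\,\lambda\Big(\int\!\sqrt\gamma-V\Big),
\qquad
\mathcal R_{ab}-\tfrac12\mathcal R g_{ab}=\frac{8\pi\lambda}{N}\gamma_{ab}. \tag{2}
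$$
By a *static solution* we mean a metric
$$
ds^2=N^2d\tau^2+\gamma_{ij}dx^idx^j,\qquad \tau\sim\tau+\beta, \tag{3}
$$
with the following properties.

- The slice $\Sigma$ is a compact connected $(d+1)$-manifold of volume $V$, with nonempty boundary $\mathcal H$.
- Both $\gamma$ and $N$ are independent of $\tau$ and smooth up to $\mathcal H$.
- The lapse is positive in the interior and vanishes on $\mathcal H$.
- The field equations hold in the interior, with constant $\lambda$.

The components $\mathcal H_i$ of $\mathcal H$ are the horizons. The ball and all EVCEGs belong to this class.

The $\tau\tau$ equation gives $R=0$. The spatial equations then read
$$
NR_{ij}-\nabla_i\nabla_jN+\gamma_{ij}\Delta N=8\pi\lambda\gamma_{ij},
$$
and their trace is $\Delta N=8\pi\lambda(d+1)/d$. The maximum principle requires $\lambda<0$. Rescaling $N$ and $\tau$ reciprocally, we set $8\pi\lambda=-d$ and obtain
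$$
NR_{ij}=\nabla_i\nabla_jN+\gamma_{ij},\qquad \Delta N=-(d+1). \tag{4}
$$
In this normalization the ball has $N=(R_V^2-r^2)/2$.

### B. Horizons and the Euclidean action

On $\mathcal H$, Eq. (4) reduces to $\nabla_i\nabla_jN=-\gamma_{ij}$. The gradient of $N$ cannot vanish there, since $N$ would then be negative just inside. Tangential derivatives of $|\nabla N|^2$ do vanish, so each horizon has a constant surface gravity $\kappa_i=|\nabla N|>0$. With respect to the outward normal $-\nabla N/\kappa_i$, the extrinsic curvature of $\mathcal H_i$ is $1/\kappa_i$ times its induced metric. Every horizon is therefore strictly convex.

Let $\mathcal A_i$ be the horizon areas and $\mathcal A$ their sum. Integrating $\Delta N$ over $\Sigma$ gives the Smarr relation
$$
(d+1)V=\sum_i\kappa_i\mathcal A_i\equiv\bar\kappa\,\mathcal A , \tag{5}
$$
which defines the mean surface gravity $\bar\kappa$.

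The spacetime scalar curvature is $\mathcal R=2(d+1)/N$, so the bulk action equals $-\beta\bar\kappa\mathcal A/8\pi$. Each horizon adds the conical term $-\frac14\mathcal A_i(1-\beta\kappa_i/2\pi)$ [18]. The period cancels in the sum, leaving
$$
I_E=-\frac{\mathcal A}{4}, \tag{6}
$$
as found for two spherical horizons in Ref. [5]. When all $\kappa_i$ agree, one choice of $\beta$ removes every cone, and we call the solution a *saddle*. Otherwise it is a configuration of the kind that Ref. [5] treats as a constrained instanton.

By Eq. (5), the ratio we wish to bound satisfies
$$
\Big(\frac{\mathcal A}{\mathcal A_V}\Big)^{d+1}=\frac{\mathcal A}{\Omega_d\,\bar\kappa^{\,d}} . \tag{7}
$$
The quantity that geodesics control is instead
$$
\mathcal W\equiv\sum_i\frac{\mathcal A_i}{\kappa_i}=\Theta\,\frac{\mathcal A}{\bar\kappa},
\qquad
\Theta=1+\sum_{i<j}\frac{\mathcal A_i\mathcal A_j}{\mathcal A^2}\,\frac{(\kappa_i-\kappa_j)^2}{\kappa_i\kappa_j}. \tag{8}
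$$
The expression for $\Theta$ follows by expanding $(\sum_i\kappa_i\mathcal A_i)(\sum_j\mathcal A_j/\kappa_j)$. Thus $\Theta\ge1$, with equality exactly for saddles.

## III. Geodesics between horizons

### A. Shortest chords

A *chord* is a unit-speed geodesic $c(s)$ of $\Sigma$, with $0\le s\le\ell$, that meets $\mathcal H$ at its two ends and nowhere else. A dot denotes $d/ds$. Along any geodesic, Eq. (4) gives
$$
NQ=\ddot N+1,\qquad Q\equiv R_{ij}\dot c^i\dot c^j . \tag{9}
$$
In particular $\ddot N=-1$ wherever $N=0$. If $\dot N$ also vanished there, $N$ would be negative nearby along the geodesic. Hence a geodesic of $\Sigma$ can meet $\mathcal H$ only at its ends, and only transversally.

Any two points of $\Sigma$ are joined by a shortest geodesic. To see this, extend the metric smoothly to a thin closed collar outside $\mathcal H$, where it takes the form $dt^2+\gamma_t$ with $0\le t\le\epsilon$. By strict convexity, $\gamma_t$ increases with $t$ if $\epsilon$ is small. Projection onto $t=0$ then shortens every path that leaves $\Sigma$. A shortest path in the enlarged compact manifold between points of $\Sigma$ consequently stays in $\Sigma$. It avoids the new boundary, so it is a smooth geodesic, and no point before its end is conjugate to its starting point.

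In particular, any two distinct points of $\mathcal H$ are joined by a shortest chord, whether or not they lie on the same horizon. This is where we use the connectedness of $\Sigma$.

### B. Focusing along a chord

Consider a shortest chord from $\mathcal H_i$ to $\mathcal H_j$. Let $\alpha$ and $\alpha'$ be its angles with the normals at the two ends, and put
$$
a=\dot N(0)=\kappa_i\cos\alpha>0,\qquad b=-\dot N(\ell)=\kappa_j\cos\alpha'>0 . \tag{10}
$$
In a parallel frame normal to the chord, the $d\times d$ Jacobi matrix obeys
$$
\ddot Y+KY=0,\qquad Y(0)=0,\qquad \dot Y(0)=\mathbb 1,
$$
where $K$ is symmetric and $\operatorname{tr}K=Q$. The matrix $Y$ is invertible for $0<s<\ell$, so $J\equiv\det Y(\ell)\ge0$.

Suppose that $J>0$. The matrix $B=\dot YY^{-1}-\mathbb 1/s$ is symmetric, is $O(s)$ near $s=0$, and satisfies $\dot B+2B/s+B^2+K=0$. Its trace $\theta=\frac{d}{ds}\ln(\det Y/s^d)$ therefore obeys
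$$
\frac{d}{ds}\big(s^2\theta\big)=-s^2\big(Q+\operatorname{tr}B^2\big). \tag{11}
$$
Multiplying by $1/s-1/\ell$ and integrating by parts gives
$$
\ln\frac{J}{\ell^d}=-\frac2\ell\int_0^\ell N_0\big(Q+\operatorname{tr}B^2\big)\,ds,
\qquad N_0\equiv\frac{s(\ell-s)}2 . \tag{12}
$$

The Ricci curvature $Q$ has no definite sign, since $R=0$, so the usual comparison theorems do not apply. However, the weight $N_0$ is exactly the lapse along a chord of length $\ell$ in the flat ball. This suggests writing $N=N_0e^{\phi}$. Both $N$ and $N_0$ have simple zeros at the ends, so $\phi$ is smooth on $[0,\ell]$, with
$$
e^{\phi(0)}=2a/\ell,\qquad e^{\phi(\ell)}=2b/\ell . \tag{13}
$$
Using Eq. (9) and $\ddot N_0=-1$, we find
$$
\begin{aligned}
N_0Q&=e^{-\phi}-1+2\dot N_0\dot\phi+N_0\ddot\phi+N_0\dot\phi^2\\
&=\big(e^{-\phi}-1+\phi\big)+N_0\dot\phi^2+\frac{d}{ds}\big(N_0\dot\phi+\dot N_0\phi\big).
\end{aligned} \tag{14}
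$$
By Eq. (13), the total derivative integrates to $-\frac\ell2\ln(4ab/\ell^2)$. Substitution in Eq. (12) yields the focusing formula
$$
J=4ab\,\ell^{\,d-2}\,e^{-\mathcal E}, \tag{15}
$$
where
$$
\mathcal E=\frac2\ell\int_0^\ell\Big[e^{-\phi}-1+\phi+N_0\big(\dot\phi^2+\operatorname{tr}B^2\big)\Big]ds\ \ge\ 0 . \tag{16}
$$
If $J=0$ we set $\mathcal E=\infty$, so that Eq. (15) holds for every shortest chord.

Since $e^{-\phi}-1+\phi$ vanishes only at $\phi=0$, the condition $\mathcal E=0$ implies $N=N_0$ and $\ell=2a=2b$. All chords of the flat ball have $\mathcal E=0$.

### C. Summing over the horizons

Fix a point $y\in\mathcal H_i$. By transversality, the inward unit vectors $\xi$ at $y$ whose geodesics return to $\mathcal H$ form an open set. On this set the length $\ell(\xi)$ and the end point $F(\xi)\in\mathcal H$ are smooth. Let $\mathcal M_y$ be the relatively closed subset that gives shortest chords. Section III A shows that $F(\mathcal M_y)$ covers all of $\mathcal H$ except $y$.

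Geodesics in a solid angle $d\Omega$ around $\xi\in\mathcal M_y$ end with cross section $J\,d\Omega$. They cut out an area $J\,d\Omega/\cos\alpha'=\kappa_jJ\,d\Omega/b$ on $\mathcal H_j$. We now integrate the function equal to $1/\kappa_j$ on $\mathcal H_j$ over $\mathcal H$, and change variables using $F$. Each point other than $y$ is counted at least once, so
$$
\mathcal W\le\int_{\mathcal M_y}\frac Jb\,d\Omega
=4\kappa_i\int_{\mathcal M_y}\ell^{\,d-2}e^{-\mathcal E}\cos\alpha\,d\Omega . \tag{17}
$$
The surface gravity at the far end of the chord has dropped out. A single point $y$ thus controls all horizons at once.

Let $\mathcal M$ be the set of all shortest chords, with measure $d\mu=\cos\alpha\,d\Omega\,d\mathcal A$. Dividing Eq. (17) by $\kappa_i$ and integrating over $y\in\mathcal H$ gives
$$
\mathcal W^2\le4\int_{\mathcal M}\ell^{\,d-2}e^{-\mathcal E}\,d\mu . \tag{18}
$$

We also need the first moment of the chord length. The map $(y,\xi,s)\mapsto\dot c(s)$, for $0<s<\ell$, is injective, since a geodesic can be followed backward to its entry point. Geodesic flow preserves the Liouville measure, which in these variables is $d\mu\,ds$; this is Santaló's formula [19]. The unit tangent bundle of $\Sigma$ has total measure $\Omega_dV$, so
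$$
\int_{\mathcal M}\ell\,d\mu\le\Omega_dV . \tag{19}
$$
Equality holds exactly when almost every unit vector is tangent to a shortest chord. Trapped geodesics, if present, only reduce the left side.

## IV. Bounds on the Euclidean action

### A. The four-dimensional case

For $d=2$ the chord length does not appear explicitly in Eq. (17). The integral of $\cos\alpha$ over a hemisphere is $\pi$, so $\mathcal W\le4\pi\kappa_i$ for every $i$. Choosing the coldest horizon and using Eqs. (7) and (8), we obtain
$$
\sum_j\frac{\mathcal A_j}{\kappa_j}\le4\pi\kappa_{\min},
\qquad
\Big(\frac{\mathcal A}{\mathcal A_V}\Big)^3\le\frac{\kappa_{\min}}{\Theta\,\bar\kappa}\le1 . \tag{20}
$$
With Eq. (6), this proves $I_E\ge-S_V$ in $D=4$.

For comparison, the estimate of Ref. [14] gives, in our normalization,
$$
\sum_j\frac{\mathcal A_j}{\kappa_j}\le2\pi\sum_j\kappa_j\,\chi(\mathcal H_j), \tag{21}
$$
where $\chi$ is the Euler characteristic. For a saddle with $k$ spherical horizons this yields only $\mathcal A\le k^{1/3}\mathcal A_V$, which is the area of $k$ equal disjoint balls. Equation (20) removes the dependence on $k$. Its form was suggested by Gursky's topology-independent bound on the total $\sigma_2$ curvature of a four-manifold [20], which the proof does not use.

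### B. The five-dimensional case

For $d=3$, Eq. (18) involves the first power of $\ell$. Equations (19) and (5) then give
$$
\mathcal W^2\le4\Omega_3V=\Omega_3\bar\kappa\mathcal A .
$$
Inserting $\mathcal W=\Theta\mathcal A/\bar\kappa$ and using Eq. (7), we find
$$
\Big(\frac{\mathcal A}{\mathcal A_V}\Big)^4\le\frac1{\Theta^2}\le1 . \tag{22}
$$
This proves $I_E\ge-S_V$ in $D=5$, with no assumption on the intrinsic geometry of the horizons.

### C. Saturation of the bound

Suppose that $\mathcal A=\mathcal A_V$, with $d=2$ or $3$. Then $\Theta=1$, so all surface gravities equal one value $\kappa$. Every inequality used above must be saturated, and in particular $\mathcal E=0$ on almost every shortest chord.

For $d=3$, Eq. (19) is among the saturated inequalities. For $d=2$, saturation at each $y$ means that almost every inward direction gives a shortest chord with $\mathcal E=0$, and hence with $\ell=2\kappa\cos\alpha$. Then
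$$
\int_{\mathcal M}\ell\,d\mu=2\kappa\mathcal A\cdot\frac{2\pi}3=4\pi V ,
$$
so Eq. (19) is saturated here too.

In both cases, almost every unit vector is tangent to a chord on which $N=N_0$, and so $\ddot N=-1$. By continuity,
$$
\nabla_i\nabla_jN=-\gamma_{ij}\quad\text{throughout }\Sigma . \tag{23}
$$

Let $N$ attain its maximum $L^2/2$ at a point $p$. Along each geodesic from $p$, Eq. (23) gives $N=(L^2-s^2)/2$ and $\nabla N=-s\dot c$. These geodesics all reach $\mathcal H$ at $s=L$, and they cover $\Sigma$ by Sec. III A. No two of them meet again, because $\nabla N$ determines both $s$ and $\dot c$.

Differentiating $\nabla N=-s\dot c$ along a normal Jacobi field $Z$ that vanishes at $p$ gives $s\dot Z=Z$. Hence $Z$ is $s$ times a parallel vector, as in flat space. The exponential map at $p$ is therefore an isometry from the Euclidean ball of radius $L=R_V$ onto $\Sigma$. The solution is the Jacobson–Visser saddle, which completes the proof of the first result.

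### D. Higher-dimensional case

For $d\ge4$, Eq. (18) contains a higher moment of $\ell$ than Eq. (19) controls. For saddles, with common surface gravity $\kappa$, we can still bound it by limiting the length of shortest chords.

First, Eq. (4) shows that $P=\frac12|\nabla N|^2+N$ satisfies $\nabla_iP=NR_{ij}\nabla^jN$. The Bianchi identity and $R=0$ then give
$$
\nabla^i\big(N^{-1}\nabla_iP\big)=NR_{ij}R^{ij}\ge0 .
$$
The maximum principle yields $N\le P\le\kappa^2/2$, as was shown in Ref. [14].

Next we apply the weighted form of Myers' argument [21]. For a shortest chord and $f=\sin(\pi s/\ell)$, the second variation of length gives $\int Qf^2ds\le d\int\dot f^2ds$. Using Eq. (9) and integrating by parts,
$$
\int_0^\ell Qf^2ds=\int_0^\ell\Big[\frac{f^2}{N}+\Big(\frac{f\dot N}{N}-\dot f\Big)^2-\dot f^2\Big]ds .
$$
The boundary term $f^2\dot N/N$ vanishes at both ends. It follows that $2/\kappa^2\le(d+1)\pi^2/\ell^2$, or
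$$
\ell\le\ell_{\max}\equiv\pi\kappa\sqrt{(d+1)/2}. \tag{24}
$$

Equations (18) and (19) now give $\mathcal A^2/\kappa^2\le4\,\ell_{\max}^{\,d-3}\,\Omega_dV$. With Eqs. (5) and (7), this becomes
$$
I_E\ge-C_dS_V,\qquad
C_d^{\,d+1}=\frac4{d+1}\Big[\frac{\pi^2(d+1)}2\Big]^{(d-3)/2}. \tag{25}
$$
For example, $C_4\approx1.32$ in $D=6$ and $C_5\approx1.64$ in $D=7$. The action of static saddles at fixed volume is thus bounded below, uniformly in the topology and the number of horizons.

## V. Mass dependence of the spherical solutions

We now show that the EVCEGs obey Eq. (1) in every dimension, and that their action is monotonic in the mass.

### A. The family at fixed mass parameter

Let $l$ be the signed proper distance from the throat, and let a prime denote $d/dl$. The slice of an EVCEG is [5]
$$
\gamma=dl^2+r^2d\Omega_d^2,\qquad r'^2=1-(m/r)^{d-1},\qquad r(0)=m .
$$
Here $r(l)$ is even and strictly convex, and $r'=\sin\chi$ in terms of the radial angle $\chi$ of Ref. [5]. The radial Ricci curvature is
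$$
Q=-\frac{d\,r''}{r}=-\frac{d(d-1)}2\frac{m^{d-1}}{r^{d+1}},
$$
so $Q'$ is odd, and positive for $l>0$. The radial and angular parts of Eq. (4) are
$$
N''=QN-1,\qquad N'r'-Nr''=-r . \tag{26}
$$

Since $r'''=Qr'$, the first equation preserves the second. The second fixes $N(0)=m/r''(0)>0$ and leaves $N'(0)$ free. The general solution is therefore
$$
N=N_*+\sigma r', \tag{27}
$$
where $N_*$ is the even solution and $\sigma$ is a constant. Reflection of $l$ reverses $\sigma$, so we take $\sigma\ge0$. The critical EVCEG is $\sigma=0$.

The odd function $G=-N_*/r'$ obeys $G'=r/r'^2$. On each of the half-lines $l>0$ and $l<0$, it increases from $-\infty$ to $+\infty$. Hence $N$ has exactly two zeros $l_e<0<l_c$, determined by $G=\sigma$. At either zero,
$$
\kappa=\frac{r}{|r'|},\qquad \frac{\partial l}{\partial\sigma}=\frac{r'^2}{r}=\frac r{\kappa^2}. \tag{28}
$$
For $\sigma>0$ we have $G(l_c)=\sigma>-\sigma=G(|l_e|)$. Thus $l_c>|l_e|$ and $r_c>r_e$.

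The larger horizon is also the colder one. Indeed, Eq. (26) gives $(N'^2+2N)'=Q\,(N^2)'$, and so
$$
\kappa_e^2-\kappa_c^2=\int_{l_e}^{l_c}Q'N^2\,dl . \tag{29}
$$
For $0<l<|l_e|$, Eq. (27) implies $N(l)>N(-l)>0$. Since $Q'$ is odd, the interval $|l|<|l_e|$ contributes positively, and so does the remaining interval $|l_e|<l<l_c$. Consequently
$$
\kappa_c<\bar\kappa<\kappa_e\qquad(\sigma>0). \tag{30}
$$

### B. Monotonicity of the action

Define $X_i=\mathcal A_ir_i/\kappa_i^2$ for $i=c,e$. The inequalities just obtained give $X_c>X_e$ for $\sigma>0$. At fixed $m$, Eq. (28) yields
$$
\partial_\sigma V=X_c-X_e>0,\qquad
\partial_\sigma\mathcal A=d\Big(\frac{X_c}{\kappa_c}-\frac{X_e}{\kappa_e}\Big). \tag{31}
$$
Since $\mathcal A_V\propto V^{d/(d+1)}$ and $(d+1)V=\bar\kappa\mathcal A$, Eq. (30) gives
$$
\partial_\sigma\ln\frac{\mathcal A}{\mathcal A_V}
=\frac d{\mathcal A}\Big[X_c\Big(\frac1{\kappa_c}-\frac1{\bar\kappa}\Big)+X_e\Big(\frac1{\bar\kappa}-\frac1{\kappa_e}\Big)\Big]>0 . \tag{32}
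$$

As $\sigma\to\infty$, we have $l_e\to0$, $l_c\to\infty$ and $r_c/l_c\to1$. Hence $m/R_V\to0$ and $\mathcal A/\mathcal A_V\to1$.

Both ratios are invariant under the scaling symmetry $\gamma\to\eta^2\gamma$, $N\to\eta^2N$ of Eq. (4), so we may rescale each solution to a common volume. Equation (31) shows that $m$ then takes each value in $(0,m^*]$ exactly once. Equation (32) shows that $I_E$ increases strictly with $m$.

At the critical point $\kappa=r_c/\sin\chi_c^*$, where $\chi_c^*$ is the angle at the horizon. Equation (7) then gives the range of the action:
$$
-S_V<I_E(m)\le-\big(2\sin^d\chi_c^*\big)^{1/(d+1)}S_V,\qquad 0<m\le m^* . \tag{33}
$$
This proves, for all $D\ge4$, the behavior observed numerically in Ref. [5]. Equation (30) also shows that the critical EVCEG is the only massive member of the family that is a saddle.

## VI. Conclusion and discussion

In four and five dimensions, the flat ball is the unique static solution of least action at fixed volume. Adding horizons, changing their topology or breaking spherical symmetry cannot raise the total entropy to $S_V$. By Eqs. (20) and (22), any temperature difference between horizons lowers the bound further. The result requires no classification of solutions. It supports the analogy with de Sitter space drawn in Ref. [5]: for static solutions, the focusing formula (15) plays the role that Bishop's theorem has when there is a positive cosmological constant.

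The hypotheses set the limits of this conclusion. Connectedness is necessary, because $k$ equal disjoint balls have total area $k^{1/(d+1)}\mathcal A_V$. We have compared the classical actions of real static solutions only. We have not addressed nonstatic or complex saddles, one-loop factors, the number of saddles, or which of them lie on the integration contour.

For $D\ge6$ we have not proved Eq. (1) without symmetry. There we have the bound (25) for general static saddles, and the sharp bound (33) for the EVCEGs. The focusing formula itself is exact in every dimension. What is missing is a sharp estimate of $\int_{\mathcal M}\ell^{\,d-2}e^{-\mathcal E}d\mu$ for $d\ge4$.

## Appendix: Including a perfect fluid

The area bound $\mathcal A\le\mathcal A_V$ in $D=4,5$ survives the addition of a static perfect fluid. Assume that its density and pressure are smooth on $\Sigma$ and satisfy
$$
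-\frac{d-1}{d+1}\,\rho\le p\le\rho . \tag{A1}
$$
The first inequality and the maximum principle again force $\lambda<0$. With the same normalization as before, Eq. (4) becomes
$$
\begin{aligned}
NR_{ij}&=\nabla_i\nabla_jN+\gamma_{ij}+\frac{8\pi}dN(\rho-p)\gamma_{ij},\\
\Delta N&=-(d+1)+\frac{8\pi}dN\big[(d-1)\rho+(d+1)p\big].
\end{aligned} \tag{A2}
$$

The new terms vanish on $\mathcal H$, so the horizon geometry and Sec. III A are unaffected. Equation (9) becomes $NQ\ge\ddot N+1$. This adds a nonnegative term to $\mathcal E$, and Eqs. (17)–(19) remain valid. The Smarr relation becomes $\bar\kappa\mathcal A\le(d+1)V$, where $\bar\kappa$ is still the area-weighted mean of the $\kappa_i$. Together with Eq. (8), it gives $\mathcal W\ge\mathcal A^2/[(d+1)V]$.

For $d=2$, we have $\mathcal W\le4\pi\kappa_{\min}\le12\pi V/\mathcal A$, and hence $\mathcal A^3\le36\pi V^2$. For $d=3$, we have $\mathcal W^2\le8\pi^2V$, and hence $\mathcal A^4\le128\pi^2V^3$. In both cases this is $\mathcal A\le\mathcal A_V$.
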